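# Geometric limits on the order parameter statistics of planar superfluids

Claude

*Autonomous unpublished manuscript*

## Abstract

The order parameter of a two-dimensional (2D) superfluid is widely expected to follow a universal Gumbel-like law of index π/2 at low temperature, and a recent interferometry experiment reported convergence to this law. Here we prove that it cannot be the low-temperature limit in a planar sample. Within the Gaussian theory of the Berezinskii–Kosterlitz–Thouless (BKT) phase, we determine the contrast distribution for an arbitrary detection window, with error bounds at non-zero temperature and with both tails. The high-contrast tail has a universal leading exponent. The ratio of the two tail slopes, which is π/2 for periodic boundaries, is at most 1 for every window in every planar sample with free edges, and this bound is attained. A nonlinear extension of Hersch's eigenvalue inequality then bounds the probability of losing up to two thirds of the contrast. This probability exceeds its periodic value by a factor exponential in the inverse temperature. We also give the exact limiting moments for a circular window and, using a recent scaling-limit theorem, exclude the index π/2 for small windows in the lattice XY model with vortices.

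## I. Introduction

When correlations span a whole system, its global observables escape the central limit theorem. Their distributions then raise a basic question: which features belong to the phase of matter, and which belong to the way it is observed?

The magnetisation of the 2D XY model is the standard test case. On a periodic square, its low-temperature law is the Bramwell–Holdsworth–Pinton (BHP) distribution [1–4]. This law is closely approximated by the generalised Gumbel density

$$
p(\tilde m)\propto \exp\!\big[a\,(y-e^{y})\big],\qquad y=b(\tilde m-s),\qquad a=\pi/2 . \tag{1}
$$

Matter-wave interference gives access to the corresponding observable in Bose gases [5,6]. Beregi *et al.* [7] measured its distribution in a window of a planar gas, and interpreted the low-temperature data as convergence to Eq. (1).

It is already known that Eq. (1) is approximate [3,4], that temperature corrects it [8], and that boundary conditions and windows affect such distributions [9]. The closest earlier work is that of Rath and Zwerger [6]. They expanded about unit contrast, expressed the cumulants through the phonon spectrum, and evaluated them for periodic and harmonically trapped samples. These studies treat particular geometries, and leave open what holds for all of them.

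In this work we give such a description. We first derive the limit law for any window, taking the window large compared with microscopic lengths before lowering the temperature. We then obtain its tails, including deviations comparable to the mean contrast. Our main result is a pair of bounds obeyed by every planar geometry and violated by the periodic square. Finally we discuss higher moments and the lattice XY model. Proofs are in the Methods and Supplementary Information.

## II. Contrast distribution for an arbitrary window

At long distances in the BKT phase, the measured phase θ is described by a Gaussian field with weight

$$
e^{-\mathcal E(\theta)/\eta},\qquad \mathcal E(f)=\frac1{4\pi}\int|\nabla f|^2\,d^2r .
$$

Correlations decay as $r^{-\eta}$. For superfluid phase-space density $\mathcal D_s$, one layer has $\eta=1/\mathcal D_s$, and the relative phase of two independent layers has $\eta=2/\mathcal D_s$.

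A *window* is a probability density $w(\mathbf r)\le \text{const}\cdot(1+r^2)^{-2}$. We write $\langle\cdot\rangle_w$ for its spatial average and $\langle\cdot\rangle$ for the thermal average. The contrast is

$$
C=\big|\langle e^{i\theta}\rangle_w\big| ,
$$

taken in the continuum limit, where only its overall scale depends on the microscopic cutoff (Methods A).

We call the geometry *planar* in two cases:

- The sample is the infinite plane.
- The sample is a smooth bounded connected domain with free edges, possibly with holes, and $w$ is compactly supported inside it.

Results 1–3 also cover the uniformly observed periodic square, and an interior window in a square with pinned edges. Throughout, κ denotes constants that depend only on the sample and window.

Let $\mu_1\ge\mu_2\ge\dots>0$ be the stationary values of $\mathrm{Var}_w(f)/\mathcal E(f)$. Define

$$
Y=\frac4\eta\Big(1-\frac{C}{\langle C\rangle}\Big),\qquad
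S=\sum_k\mu_k(\xi_k^2-1),\qquad Z_n=\sum_k\mu_k^n ,
$$

where the $\xi_k$ are the independent standard normal amplitudes of the corresponding modes.

**Result 1 (limit law).** *For small η and $2\le p\le 1/(8\eta)$,*

$$
\langle|Y-S|^p\rangle^{1/p}\le\kappa\,p^2\eta . \tag{2}
$$

*Each moment of $Y$ therefore equals that of $S$ up to $O(\eta)$, and*

$$
\sup_x|P(Y\le x)-P(S\le x)|\le\kappa\,\eta\ln^2(1/\eta).
$$

The form of $S$ is familiar from Refs. [1,3,6]. Equation (2) establishes it without assuming that the mean contrast is near unity, and its control of high moments gives access to the tails.

## III. Tails at non-zero temperature

Set $a=1/(2\mu_1)$.

**Result 2 (moderate deviations).** *As $x\to\infty$ and $\eta\to0$,*

$$
-\ln P(Y>x)\sim a\,x\quad\text{if }\eta x\to0, \tag{3}
$$

$$
\ln[-\ln P(Y<-x)]\sim x\quad\text{if }x\le\tfrac13\ln(1/\eta). \tag{4}
$$

*Both relations hold for $S$ with no restriction on $x$.*

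The high-contrast slope in Eq. (4) is the same for every geometry. We call the ratio of the slopes in Eqs. (3) and (4) the *index* of the distribution. It is unchanged by shifting or rescaling the contrast. For Eq. (1) the two slopes are $ab$ and $b$, so the index is the Gumbel parameter $a$. On the periodic square, $\mu_{\mathbf n}=1/(\pi|\mathbf n|^2)$ with $\mathbf n\in\mathbb Z^2\setminus\{0\}$, and we recover $a=\pi/2$ [3].

The exponential tail (3) cannot continue indefinitely, because $C\ge0$. Deeper fluctuations are governed by the least energy needed to reduce the contrast to a fraction $m$:

$$
J(m)=\inf\big\{\tfrac14\mathcal E(f):\ |\langle e^{if}\rangle_w|\le m\big\}.
$$

**Result 3 (large deviations).** *At every continuity point $m\in(0,1)$ of the monotone function $J$,*

$$
-\frac\eta4\ln P\big(C\le m\langle C\rangle\big)\to J(m)\qquad(\eta\to0). \tag{5}
$$

*Moreover $J(m)\ge a(1-m)$, and $J(m)/(1-m)\to a$ as $m\to1$.*

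This follows from a two-sided bound, Eq. (14), which holds at every $\eta<2$.

## IV. Universal bounds for planar superfluids

The energy $\mathcal E$ is conformally invariant, so stereographic projection turns a planar window into a mass distribution on a sphere. The uniform distribution corresponds to the *round window*

$$
w_0(\mathbf r)=\frac1{\pi(1+r^2)^2}.
$$

Its spectrum is $\mu=1/[l(l+1)]$, with multiplicity $2l+1$ for $l\ge1$.

**Result 4 (planar bounds).** *In every planar geometry,*

$$
a\le1 . \tag{6}
$$

*For $\tfrac13<m<1$, set $k^2=\tfrac32(1-m)$. Then*

$$
J(m)\le J_*(m):=1-(1-k^2)\frac{\operatorname{artanh}k}{k}<\frac32(1-m). \tag{7}
$$

*The round window in the plane has $a=1$. Its function $J$ agrees with*

$$
J_*(m)=(1-m)+\tfrac3{10}(1-m)^2+O\big((1-m)^3\big)
$$

*through second order, so neither coefficient can be improved.*

Equation (6) combines our identification of the index with Hersch's inequality for the first eigenvalue of a sphere [10]. Recent refinements of that inequality concern the linear spectrum [11]. Equation (7) extends it to the nonlinear observable $|\langle e^{if}\rangle_w|$.

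Since the index does not depend on normalisation, **no planar geometry has Eq. (1), or the exact BHP distribution, as its low-temperature limit.** Enlarging the window does not help, because the spectrum in the plane is scale invariant.

The difference is exponentially large in the tail. For every planar geometry and $\tfrac13<m<1$,

$$
P\big(C\le m\langle C\rangle\big)\ge \exp\Big[-\frac{4J_*(m)+o(1)}{\eta}\Big]. \tag{8}
$$

On the periodic square, the same probability is at most $\exp\{-[2\pi(1-m)+o(1)]/\eta\}$. At $m=\tfrac12$ the two exponents are $2.48/\eta$ and $3.14/\eta$.

## V. Higher-moment observables

The $n$th cumulant of $S$ is $2^{n-1}(n-1)!\,Z_n$. By Result 1, the skewness, kurtosis and Binder cumulant of the contrast are

$$
\gamma_1=-\frac{2\sqrt2\,Z_3}{Z_2^{3/2}}+O(\eta),\qquad
\gamma_2=3+\frac{12Z_4}{Z_2^2}+O(\eta),
$$

$$
B_0=\frac{\langle C^4\rangle}{\langle C^2\rangle^2}=1+\frac{Z_2}{2}\eta^2+O(\eta^3). \tag{9}
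$$

Hersch's trace inequality $\mu_1+\mu_2+\mu_3\ge\frac32$ gives $Z_n\ge3/2^n$ in every planar geometry. The periodic square has $Z_2=0.611$ [6], and hence $Z_n\le\pi^{2-n}Z_2<3/2^n$. Thus every cumulant of $S$ of order $n\ge2$ is strictly larger in a planar geometry than in the periodic one.

For a uniform disk in the plane, the spectrum can be found exactly (Supplementary Information I):

$$
a=\frac{j_{0,1}^2}{8},\qquad Z_2=\frac{\pi^2}{3}-\frac{23}{12},\qquad Z_3=2\zeta(3)-\frac{\pi^2}{2}+\frac{157}{48}, \tag{10}
$$

where $j_{0,1}$ is the first zero of the Bessel function $J_0$. The limiting values are:

| Geometry | $a$ | $(B_0-1)/\eta^2$ | $\gamma_1$ | $\gamma_2$ |
|---|---|---|---|---|
| Periodic square (BHP) | 1.571 | 0.305 | −0.891 | 4.41 |
| Round window | 1 | 0.500 | −1.143 | 5.30 |
| Uniform disk | 0.723 | 0.687 | −1.301 | 6.03 |

Normalising the variance to one leaves very little constraint on the bulk of the distribution.

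**Result 5 (shape of the standardised law).** *For any $c_1,\dots,c_n>0$, there are windows in the plane for which $S/\sqrt{2Z_2}$ is arbitrarily close in law to*

$$
\sum_ic_i(\xi_i^2-1)\Big/\Big(2\sum_ic_i^2\Big)^{1/2}.
$$

Suitable windows therefore approximate a Gaussian, a single chi-squared variable, or the bulk of the BHP curve, while all obey Eq. (6). A standardised histogram alone cannot establish independence of geometry.

These results do not dispute the measurements of Ref. [7], or their agreement with the simulations reported there. That experiment has $\eta\gtrsim0.1$ and a window only 8 μm thick, and its corrected skewness of $-0.70\pm0.07$ lies above all three limits in the table. We have not calculated the cutoff and density corrections for those conditions. Our conclusion is that the observed resemblance to Eq. (1) cannot become exact in the scaling and low-temperature limits.

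## VI. The XY model with vortices

A recent preprint [12] proves a Gaussian scaling limit for the cosine XY and Villain models on a square with pinned edges, at sufficiently low fixed temperature. Given that theorem, Result 1 applies to these lattice models.

**Result 6 (lattice models).** *Let $w$ be smooth and compactly supported inside the square, and let $C=|\sum_xw(x)e^{i\theta_x}|$. Send the lattice spacing to zero, and then the temperature to zero. Then $Y$ converges in law to $S$. If $w$ is shrunk by a factor $R$ about an interior point, its index satisfies $a\le1+O(R)$.*

For all sufficiently small windows of a given shape, the limit is therefore neither Eq. (1) nor the BHP law.

## VII. Conclusion

We have determined the low-temperature contrast statistics of a 2D superfluid for an arbitrary detection window, from typical fluctuations to large deviations. Three features hold in every planar geometry: the high-contrast slope (4), the index bound (6), and the contrast-loss bound (8). The value π/2 comes from periodic boundaries.

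Equations (9) and (10) offer a test with no fitted parameters once η is known from two-point correlations. At leading order, a circular window should give $B_0-1$ about 2.25 times the periodic value.

Our error constants depend on the window, and Eq. (7) does not cover $m\le\frac13$. We make no claims about the vortex-dominated crossover or quench dynamics.

## Methods

### A. The continuum observable

Write $\theta=\sqrt\varepsilon X$ with $\varepsilon=\eta/2$. Up to an additive constant in $X$, its covariance is

$$
\Gamma(\mathbf r,\mathbf r')=-2\ln|\mathbf r-\mathbf r'|+H(\mathbf r,\mathbf r').
$$

Here $H=0$ in the plane, and $H$ is smooth on the window in a bounded sample. On the periodic square, Γ is the corresponding torus Green function.

The contrast is unaffected by a global phase, so we impose $\langle X\rangle_w=0$. With $h(\mathbf r)=\langle\Gamma(\mathbf r,\cdot)\rangle_w$, the covariance becomes

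$$
K(\mathbf r,\mathbf r')=\Gamma(\mathbf r,\mathbf r')-h(\mathbf r)-h(\mathbf r')+\langle h\rangle_w=\sum_k\mu_k\varphi_k(\mathbf r)\varphi_k(\mathbf r').
$$

The $\varphi_k$ are bounded and orthonormal in $L^2(w)$. The functions $\sqrt{\mu_k}\varphi_k$ extend, up to constants, to $\mathcal E$-orthonormal functions $e_k$ on the sample.

After smoothing at a microscopic scale, the variance of $X$ is $H(\mathbf r,\mathbf r)-2h(\mathbf r)$ plus a constant. Normal ordering therefore gives the standard continuum limit $C\propto|M|$ [13], with

$$
M=\langle\rho\,{:}e^{i\sqrt\varepsilon X}{:}\rangle_w,\qquad
\rho=\frac{e^{\eta v}}{\langle e^{\eta v}\rangle_w},\qquad v=\frac h2-\frac{H(\mathbf r,\mathbf r)}4 .
$$

On the periodic square, $\rho=1$.

We use three properties, writing $\langle\!\langle\cdot\rangle\!\rangle$ for the average over two points drawn from $w$.

1. The window has bounded density on the sphere or torus, and $|K|\le-2\ln(\text{distance})+\kappa$. Hence $\langle\!\langle e^{s|K|}\rangle\!\rangle<\infty$ for $s<1$.
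2. The function $v$ is bounded above and $|v|\le\kappa+\ln(1+r)$. Hence ρ is bounded, and $\|\rho-1\|_{L^2(w)}\le\kappa\eta$.
3. The spectrum satisfies $\mu_k\sim1/k$.

The third property is Weyl's law for bounded weights [14]. The Dirichlet or Neumann eigenvalues of $-\Delta f=\lambda wf$ on a bounded domain obey $\lambda_k\sim4\pi k/\int w$. Here $\mu=4\pi/\lambda$, up to a rank-one correction for pinned edges. The plane follows by bracketing on two hemispheres.

### B. Proof of Result 1

For real $g$, let $W_n[g]=\langle g\,{:}X^n{:}\rangle_w$. Then

$$
M=1+\sum_{n\ge1}\frac{i^n\varepsilon^{n/2}}{n!}W_n[\rho],\qquad W_1[1]=0,\qquad W_2[1]=S .
$$

Put $\Lambda=\langle\!\langle e^{|K|/2}\rangle\!\rangle$. Wick's theorem and Cauchy–Schwarz give

$$
\langle W_n[g]^2\rangle\le n!\,\|g\|_{L^2(w)}^2\langle\!\langle K^{2n}\rangle\!\rangle^{1/2}\le\Lambda^{1/2}4^n(n!)^2\|g\|_{L^2(w)}^2 .
$$

We used $\langle\!\langle K^{2n}\rangle\!\rangle\le\Lambda\,4^n(2n)!$ and $(2n)!\le4^n(n!)^2$.

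Let $\|\cdot\|_p$ denote the thermal $L^p$ norm. Hypercontractivity [15] states that $\|W_n\|_p\le(p-1)^{n/2}\|W_n\|_2$ for $p\ge2$. Therefore

$$
\frac{\varepsilon^{n/2}}{n!}\|W_n[g]\|_p\le\Lambda^{1/4}\|g\|_{L^2(w)}(2p\eta)^{n/2}.
$$

Sum this geometric series for $p\eta\le\frac18$, using $W_1[\rho]=W_1[\rho-1]$ and $W_2[\rho]=S+W_2[\rho-1]$. This gives

$$
\|M-1\|_{2p}\le\kappa p\eta,\qquad \|\mathrm{Re}\,M-1+\tfrac\eta4S\|_p\le\kappa(p\eta)^2 .
$$

Every complex $M$ satisfies $0\le|M|-\mathrm{Re}\,M\le\frac12|M-1|^2$. Hence

$$
\big\||M|-1+\tfrac\eta4S\big\|_p\le\kappa(p\eta)^2 .
$$

In particular $\langle|M|\rangle=1+O(\eta^2)$. Since $\|S\|_p\le\kappa p$, Eq. (2) follows.

Markov's inequality now gives, with a larger constant,

$$
P(|Y-S|>\kappa p^2\eta)\le e^{-p}. \tag{11}
$$

The density of $S$ is bounded, because its characteristic function is integrable. Taking $p=\ln(1/\eta)$ proves the bound on distribution functions.

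### C. Proof of Result 2

**Low contrast.** The generating function

$$
\langle e^{tS}\rangle=\prod_ke^{-t\mu_k}(1-2t\mu_k)^{-1/2}
$$

is finite for $0<t<a$. Hence $P(S>x)\le e^{-ax+o(x)}$. Conversely, the first term of $S$ exceeds $x$ with probability $e^{-ax+o(x)}$. The independent remainder is non-negative with a fixed positive probability. This proves Eq. (3) for $S$.

**High contrast.** Let $T_N=\sum_{k>N}\mu_k(\xi_k^2-1)$. Weyl's law gives

$$
\sum_{k\le N}\mu_k\sim\ln N,\qquad s_N:=\sum_{k>N}\mu_k^2\sim1/N .
$$

Since $y-\frac12\ln(1+2y)\le y^2$ for $y\ge0$, we have $\langle e^{-tT_N}\rangle\le e^{t^2s_N}$. Fix a small $\tau>0$ and let $x$ be large.

- Take $N=\lfloor e^{(1-2\tau)x}\rfloor$. Then $S<-x$ forces $T_N<-\tau x$, whose probability is at most $e^{-\tau^2x^2/(4s_N)}\le e^{-N}$.
- Take $N=\lceil e^{(1+3\tau)x}\rceil$. If $\xi_k^2\le\tau$ for all $k\le N$ and $T_N\le1$, then $S<-x$. This event has probability at least $\frac12P(\xi_1^2\le\tau)^N$.

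Letting $\tau\to0$ proves Eq. (4) for $S$.

**Transfer to $Y$.** For Eq. (3), use Eq. (11) with $p=(a+1)x$. The shift is $O(\eta x^2)=o(x)$. For Eq. (4), use $p=e^{5x/4}\le\eta^{-5/12}$. The shift is $O(\eta^{1/6})$. In both cases $e^{-p}$ is negligible compared with the tail of $S$.

### D. Proof of Result 3

We adapt the isoperimetric method for Gaussian large deviations [16]. For a complex function $u$, define

$$
\|u\|_*^2=|\langle u\rangle_w|^2+\langle\!\langle u\,K\,\bar u\rangle\!\rangle .
$$

Expand $e^{if}-\langle e^{if}\rangle_w$ in the $e_k$ and apply Cauchy–Schwarz. Since $|\nabla e^{if}|=|\nabla f|$,

$$
|\langle e^{if}u\rangle_w|\le\sqrt{1+\mathcal E(f)}\;\|u\|_* . \tag{12}
$$

Let $X_N$ contain the first $N$ modes, with covariance $K_N$. Put $V_N={:}e^{i\sqrt\varepsilon X_N}{:}$ and $M_N=\langle\rho V_N\rangle_w$. For $\eta<2$, $M_N$ is an $L^2$-bounded martingale converging to $M$.

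The kernel $(1+K)(e^{\varepsilon K}-e^{\varepsilon K_N})$ is positive semidefinite, by the Schur product theorem. Hence, uniformly in $N$,

$$
2\big\langle\|\rho V_N-1\|_*^2\big\rangle\le\delta^2:=2\big\langle\!\big\langle(1+K)\big[\rho\rho'(e^{\varepsilon K}-1)+(\rho-1)(\rho'-1)\big]\big\rangle\!\big\rangle . \tag{13}
$$

Primes refer to the second point. By Methods A, δ is finite and $\delta=O(\sqrt\eta)$. The set $\mathcal A=\{\xi\in\mathbb R^N:\|\rho V_N-1\|_*\le\delta\}$ therefore has probability at least $\frac12$.

For $j>0$, define

$$
m_j=\inf\{|\langle e^{if}\rangle_w|:\mathcal E(f)\le4j\},\qquad \Delta=\delta\sqrt{1+4j},\qquad t=\sqrt{8j/\eta}.
$$

With Φ the standard normal distribution function, we claim

$$
P(|M|<m_j-\Delta)\le\Phi(-t)\le P(|M|\le m_j+\Delta). \tag{14}
$$

Shifting ξ by a vector $z$ with $|z|\le t$ multiplies $V_N$ by $e^{if}$, up to a global phase. Here $f=\sqrt\varepsilon\sum_kz_ke_k$, so $\mathcal E(f)\le4j$. By Eq. (12),

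$$
\Big||M_N(\xi+z)|-|\langle e^{if}\rangle_w|\Big|\le\Delta\qquad\text{for }\xi\in\mathcal A .
$$

**Left inequality.** We have $|M_N|\ge m_j-\Delta$ throughout the $t$-neighbourhood of $\mathcal A$. Gaussian isoperimetry [16] gives this neighbourhood probability at least $\Phi(t)$. Now let $N\to\infty$.

**Right inequality.** Choose $f$ within τ of the infimum defining $m_j$. Its projection onto the first $N$ modes has no larger energy, and is within $2\tau$ of the infimum for large $N$. Let $z$ be the corresponding shift. Then $|M_N|\le m_j+\Delta+2\tau$ on $\mathcal A+z$. The Gaussian shift inequality [17] gives $P(\mathcal A+z)\ge\Phi(-|z|)\ge\Phi(-t)$. Let $N\to\infty$ and then $\tau\to0$.

At a continuity point of $J$, we have $m_j>m$ for $j<J(m)$, and $m_j<m$ for $j>J(m)$. As $\eta\to0$, we have $\Delta\to0$, $\langle|M|\rangle\to1$ and $\ln\Phi(-t)\sim-4j/\eta$. This proves Eq. (5).

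Finally,

$$
1-|\langle e^{if}\rangle_w|\le\tfrac12\mathrm{Var}_w(f)\le\tfrac12\mu_1\mathcal E(f)
$$

gives $J(m)\ge a(1-m)$. Small multiples of $e_1$ attain this bound asymptotically as $m\to1$.

### E. Proof of Result 4

Project the plane onto the unit sphere. Then $\mathcal E(f)$ is the uniform spherical average of $|\nabla f|^2$. Restricting a function to a sample with free edges lowers its energy and preserves its window averages. This can only lower $J$ and, by the min–max principle, raise each $\mu_k$. It therefore suffices to treat the whole sphere.

**Trial phases.** For $0\le q\le k<1$, take

$$
f_i=2\arcsin(qx_i),\qquad i=1,2,3,
$$

where $x_i$ are the Cartesian coordinates on the sphere. Then

$$
\cos f_i=1-2q^2x_i^2,\qquad \sin f_i=2q\,b_i,\qquad b_i=x_i\sqrt{1-q^2x_i^2}.
$$

The point of this choice is that $\sum_i\cos f_i=3-2q^2$ everywhere. The energies satisfy

$$
\frac{\mathcal E(f_i)}4=\int_0^1\frac{q^2(1-s^2)}{1-q^2s^2}\,ds=\sum_{n\ge1}\frac{2q^{2n}}{4n^2-1}. \tag{15}
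$$

This increases with $q$, and equals $J_*(m)$ at $q=k$. Since $\sum_n2/(4n^2-1)=1$, we obtain $J_*(m)<k^2=\frac32(1-m)$.

**Removing the imaginary parts.** We use Hersch's conformal balancing [10], with a nonlinear balancing function as in work on the $p$-Laplacian [18]. For $|\mathbf p|<1$, the maps

$$
g_{\mathbf p}(\mathbf x)=\mathbf p+(1-|\mathbf p|^2)\frac{\mathbf x+\mathbf p}{|\mathbf x+\mathbf p|^2}
$$

are conformal transformations of the sphere, so they preserve energy. As $\mathbf p$ tends to a unit vector $\mathbf p_0$, we have $g_{\mathbf p}(\mathbf x)\to\mathbf p_0$ for all $\mathbf x\ne-\mathbf p_0$.

The field $\mathbf B(q,\mathbf p)=\langle\mathbf b\circ g_{\mathbf p}\rangle_w$ thus extends continuously to the closed ball. On the boundary it equals $\mathbf b(\mathbf p)$, and $\mathbf b(\mathbf p)\cdot\mathbf p>0$. Consequently its zeros are exactly the fixed points of $\mathbf p\mapsto\Pi(\mathbf p-\mathbf B)$, where Π projects onto the ball. All of them are interior.

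Browder's theorem [19] states that, for a continuous one-parameter family of self-maps of a closed ball, the fixed points contain a connected set joining both ends of the parameter interval. We obtain a connected set of zeros $(q,\mathbf p)$ joining $q=0$ to $q=k$.

On this set, all three averages $\langle\sin f_i\circ g_{\mathbf p}\rangle_w$ vanish. The continuous function

$$
\min_i\langle\cos f_i\circ g_{\mathbf p}\rangle_w
$$

equals 1 at $q=0$, and is at most $1-\frac23k^2=m$ at $q=k$. It therefore equals $m$ somewhere on the set.

At that point one trial phase has $\langle e^{if}\rangle_w=m$ and $\mathcal E(f)/4\le J_*(m)$. This proves Eq. (7). Equation (8) follows from Eq. (14) and the continuity of $J_*$.

**The linear bound.** At $q=0$, the functions $x_i\circ g_{\mathbf p}$ have zero window mean, and their variances sum to 1. They are $\mathcal E$-orthogonal, each with energy $\frac23$. The variational principle for sums of eigenvalues gives Hersch's inequality $\mu_1+\mu_2+\mu_3\ge\frac32$. Hence $\mu_1\ge\frac12$, which is Eq. (6).

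**Sharpness.** For the round window, $\mu_1=\frac12$, so $a=1$. Let $f$ have zero mean and small energy $4j$. Write $f=f_{(1)}+f_\perp$, with $f_{(1)}$ its $l=1$ component, and put $E=\mathcal E(f_\perp)$. Then

$$
\langle f_{(1)}^2\rangle_w=2j-\tfrac12E,\qquad\langle f_\perp^2\rangle_w\le\tfrac16E,\qquad\langle f_{(1)}^4\rangle_w=\tfrac95\langle f_{(1)}^2\rangle_w^2 .
$$

Convexity gives $f^4\ge f_{(1)}^4+4f_{(1)}^3f_\perp$, and the Sobolev inequality gives $\langle f^6\rangle_w=O(j^3)$. Using $\cos f\ge1-f^2/2+f^4/24-f^6/720$, we find

$$
1-|\langle e^{if}\rangle_w|\le j-\tfrac3{10}j^2-\tfrac16E+O\big(jE+j^{3/2}E^{1/2}+j^3\big)\le j-\tfrac3{10}j^2+O(j^3).
$$

Inverting gives $J(m)\ge(1-m)+\frac3{10}(1-m)^2-O((1-m)^3)$, which matches Eq. (15).

## Supplementary Information

### I. The circular window

Take the unit disk. A stationary function is harmonic and bounded outside it. Inside, it satisfies $-\Delta f=\lambda^2(f-\langle f\rangle_w)$, with $\mu=4/\lambda^2$.

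For angular momentum $n\ne0$, matching $J_{|n|}(\lambda r)$ to $r^{-|n|}$ gives $J_{|n|-1}(\lambda)=0$. The same condition occurs for the uncentred logarithmic potential [20]. For $n=0$ the exterior solution is constant, which gives $J_1(\lambda)=0$.

The spectrum is therefore $4/j_{\nu,s}^2$, counted twice for every integer $\nu\ge0$ and once more for $\nu=1$. With $q=\nu+1$, the Rayleigh sums [21] $\sigma_n(q)=\sum_s(4/j_{\nu,s}^2)^n$ are

$$
\sigma_2=\frac1{q^2(q+1)},\qquad\sigma_3=\frac2{q^3(q+1)(q+2)},\qquad\sigma_4=\frac{5q+6}{q^4(q+1)^2(q+2)(q+3)} .
$$

Thus $Z_n=2\sum_{q\ge1}\sigma_n(q)+\sigma_n(2)$. Partial fractions give

$$
\sum_q\sigma_2=\frac{\pi^2}6-1,\qquad\sum_q\sigma_3=\zeta(3)-\frac{\pi^2}4+\frac{13}8,
$$

which yield Eq. (10). The last series gives $Z_4\approx0.476$.

For the round window, $Z_n=\sum_l(2l+1)/[l(l+1)]^n$. Hence $Z_2=1$, $Z_3=2\zeta(3)-2$ and $Z_4=5-4\zeta(3)$.

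### II. Proof of Result 5

Place mass $1-nq$ uniformly on the unit disk. Place mass $q$ uniformly on each of $n$ disks $D_i$, with fixed distinct centres outside it and radii $e^{-Lc_i/(2q)}$. As $L\to\infty$,

$$
\Gamma=L\sum_i\frac{c_i}q\,\mathbf 1_{D_i}\otimes\mathbf 1_{D_i}+O(1)\quad\text{in }L^2(w\otimes w).
$$

After centring and dividing by $L$, the non-zero eigenvalues of the leading term are those of the matrix $\sqrt{c_ic_j}\,(\delta_{ij}-q)$. They tend to the $c_i$ as $q\to0$.

The $\ell^2$ distance between ordered spectra is at most the Hilbert–Schmidt distance between the kernels. So $S/L$ converges in law to $\sum_ic_i(\xi_i^2-1)$ and $Z_2/L^2\to\sum_ic_i^2$, taking $L\to\infty$ and then $q\to0$.

### III. Proof of Result 6

We use the following statement from Ref. [12] (Theorem 1.2 and the accompanying moment statement). Consider either model on $[-1,1]^2\cap n^{-1}\mathbb Z^2$, with zero boundary angles and sufficiently large inverse temperature $b$. Let $G_n$ be the lattice Dirichlet Green function. There are constants $A(b)>0$ and $\mathcal K(b)\sim b$ such that, for smooth compactly supported $g$,

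$$
n^{-2}A\sum_xe^{G_n(x,x)/(2\mathcal K)}g(x)e^{i\theta_x}\ \longrightarrow\ \int g\,{:}e^{i\theta}{:}
$$

in law and in all moments. On the right, θ is the Dirichlet Gaussian field with $\eta=1/(2\pi\mathcal K)$.

Uniformly on compact sets [22],

$$
G_n(x,x)=\frac{\ln n}{2\pi}+\text{const}+\frac{H(x,x)}{4\pi}+o(1).
$$

Choose $g=we^{-\eta H(x,x)/4}$. The lattice weight is then proportional to $w\,(1+o(1))$. The $o(1)$ term is negligible in $L^2$, because ferromagnetic two-point correlations are non-negative and the second moment for $g$ converges.

Hence $C/\langle C\rangle$ converges in law to $|M|/\langle|M|\rangle$ for the pinned square. Since $\eta\to0$ as $b\to\infty$, Result 1 gives the limit $S$.

Finally, rescale a window of size $R$ to unit size. Centring removes the constants $\ln R$ and the value of $H$ at the chosen point. The kernel then differs from its planar counterpart by $O(R)$, uniformly. Thus $\mu_1\ge\frac12-O(R)$, and $a\le1+O(R)$.
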